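\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{obs}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\NP}{\textsf{NP}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\act}{act}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dir}{dir}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\bbox}{box}
\newcommand{\decprob}[3]{\begin{center}\begin{minipage}{0.92\linewidth}
\textsc{#1}\\ \textbf{Input:} #2\\ \textbf{Question:} #3
\end{minipage}\end{center}}

\title{How hard is it to recognize Manhattan and multidimensional single-peaked preference profiles?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of deciding whether a preference profile has a spatial explanation in a fixed dimension $d\ge2$. We prove that it is NP-complete for the Manhattan norm, for the maximum norm, and for every other rational polyhedral norm. This settles a question of Chen, N\"ollenburg, Simola, Villedieu, and Wallinger. For the Manhattan and maximum norms the problem stays hard with a constant number of voters; in the plane, eight voters suffice. None of these domains can be characterized by finitely many forbidden subprofiles. We also prove that recognizing $d$-dimensional single-peaked profiles is NP-complete for every fixed $d\ge2$.
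\end{abstract}

\section{Introduction}\label{sec:intro}

Many positive results in Social Choice assume that the alternatives lie on a line and that voters like what is close to them. The two standard forms of this assumption, single-peakedness and one-dimensional Euclidean preferences, can be tested in polynomial time~\cite{BT86,DF94}. One dimension is often too little, however. For instance, the elections examined by Sui, Francois-Nienaber, and Boutilier~\cite{SFB13} are explained poorly by one axis and well by two. The literature offers several multidimensional domains (Section~\ref{sec:def} has the definitions).
\begin{itemize}
\item In a \emph{$d$-Euclidean} profile, voters and alternatives are points of $\R^d$, and each voter ranks the alternatives by their Euclidean distance from her.
\item In \emph{$d$-Manhattan} and \emph{$d$-Max} profiles, distance is measured by the $\ell_1$-norm and the $\ell_\infty$-norm, respectively~\cite{CNSVW22,EST22,Pet17}. The Manhattan model is used in facility location and in voting advice applications. Both norms are \emph{polyhedral}: their unit balls are polytopes.
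\item In a \emph{$d$-dimensional single-peaked} profile~\cite{BGS93,SFB13}, the alternatives are ordered along $d$ axes, and moving away from a voter's favorite along all axes makes her worse off.
\end{itemize}

The first algorithmic question about a domain is whether its members can be recognized efficiently. Peters~\cite{Pet17} showed that recognizing $d$-Euclidean profiles is $\exists\R$-complete for every $d\ge2$. He suggested the $\ell_1$- and $\ell_\infty$-norms as a possible way around this, and showed that their recognition problems lie in \NP. Chen et al.~\cite{CNSVW22} point out that no lower bound is known for Manhattan profiles. They ask for the complexity of recognition and for a characterization by forbidden subprofiles. To the best of our knowledge, the complexity of recognizing $d$-dimensional single-peaked profiles has been unknown as well.

\paragraph{Results of this paper.}
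We show that, for every fixed $d\ge2$, recognition is \NP-complete for all rational polyhedral norms and for single-peakedness; see Table~\ref{tab:results}. For the polyhedral norms we also rule out, without any complexity assumption, a characterization by finitely many forbidden subprofiles.

\begin{table}[t]
\centering
\begin{tabular}{@{}llll@{}}
\toprule
Domain & Known before & This paper & Voters (Theorem~\ref{thm:few})\\
\midrule
$d$-Manhattan & in \NP~\cite{Pet17} & \NP-complete (Theorem~\ref{thm:poly}) & $2^d+4$\\
$d$-Max & in \NP~\cite{Pet17} & \NP-complete (Theorem~\ref{thm:poly}) & $2d+4$\\
Any polyhedral norm & & \NP-complete (Theorem~\ref{thm:poly}) & \\
$d$-dim.\ single-peaked & & \NP-complete (Theorem~\ref{thm:sp}) & \\
\bottomrule
\end{tabular}
\caption{The complexity of recognition for every fixed $d\ge2$. The last column gives a number of voters that suffices for hardness. For $d=1$ all four problems are polynomial-time solvable~\cite{BT86,DF94}.}
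\label{tab:results}
\end{table}

Our reductions build on an idea of Bredereck, Chen, and Woeginger~\cite{BCW16}, who studied deletion distances to domains such as the single-peaked and the single-crossing one. They turn every constraint of a hard problem into a small forbidden configuration with its own voters or alternatives, and they complete the rankings so that no unintended obstruction arises. Their domains come with a finite list of forbidden configurations, and we have no such list. We therefore add a \emph{frame} of dummy alternatives that uses up all available directions, namely the facets of the unit ball or the orthants of the axes. By the pigeonhole principle, every representation then uses the directions that we intend, up to renaming. Relative to the frame there are small forbidden configurations again, and we spend one on each constraint.

\paragraph{Related work.}
Two papers study the structure of Manhattan and Max profiles.
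\begin{itemize}
\item Chen et al.~\cite{CNSVW22} determine the smallest profiles that are not $2$-Manhattan, and they suggest that their forbidden substructures may be useful as gadgets. They also show that every profile with at most $d$ voters is $d$-Manhattan and $d$-Max. So our bound $2d+4$ is optimal up to a constant factor.
\item Escoffier, Spanjaard, and Tydrichov\'a~\cite{EST22} prove that at most $2^d$ alternatives are ranked last in a $d$-Manhattan profile, and at most $2d$ in a $d$-Max profile. Our Observation~\ref{obs:conflict} is a local form of their argument, and our first frame exploits the case in which their bound is attained.
\end{itemize}
Finite characterizations were ruled out for $1$-Euclidean profiles by Chen, Pruhs, and Woeginger~\cite{CPW17} and for $d$-Euclidean profiles by Peters~\cite{Pet17}. Peters's proofs rely on bisectors being hyperplanes, which fails for polyhedral norms.

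The \textsc{Betweenness} problem, from which we reduce, has been used to show hardness for \emph{incomplete} single-peaked preferences~\cite{FL20}. With complete rankings the difficulty is that a reduction must fix every comparison without knowing a solution. Auxiliary points that force unknown linear orders to follow given coordinates also appear in recent work of Brandt and Frank~\cite{BF26} on majority digraphs. For further background, see the survey by Elkind, Lackner, and Peters~\cite{ELP25}, who show that every profile with at most $2^{2^{d-1}}$ alternatives is $d$-dimensional single-peaked.

\paragraph{Article outline.}
Section~\ref{sec:def} fixes the notation. Section~\ref{sec:poly} treats arbitrary polyhedral norms. Section~\ref{sec:few} reduces the number of voters to a constant and deals with forbidden subprofiles. Section~\ref{sec:sp}, which can be read independently of these two, treats single-peakedness. Section~\ref{sec:concl} lists open questions.

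\section{Preliminaries and notation}\label{sec:def}

A \emph{profile} consists of a finite set $A$ of alternatives, a finite set $V$ of voters, and a linear order $\succ_v$ on $A$ for each $v\in V$. We read $a\succ_v b$ as ``$v$ prefers $a$ to $b$''. A \emph{subprofile} arises by deleting voters and alternatives. The dimension $d\ge2$ is a constant throughout.

\subsection{Profiles embeddable under a polyhedral norm}

A \emph{polyhedral norm} on $\R^d$ is a norm of the form $\|\xi\|=\max_{h\in F}h(\xi)$, where $F=-F$ is a finite set of linear functionals with rational coefficients. We take $F$ to be minimal, so its members correspond to the facets of the unit ball. We have $|F|=2^d$ for $\ell_1$ and $|F|=2d$ for $\ell_\infty$. A functional $h\in F$ is \emph{active} at $\xi$ if $h(\xi)=\|\xi\|$.

For a map $E\colon V\cup A\to\R^d$, let $\dist_E(v,a)=\|E(a)-E(v)\|$, and let $\act_E(v,a)$ be the nonempty set of functionals active at $E(a)-E(v)$. The map is an \emph{embedding} if $a\succ_v b$ implies $\dist_E(v,a)<\dist_E(v,b)$. A profile is \emph{embeddable} if it has an embedding. The embeddable profiles for $\ell_1$ and $\ell_\infty$ are called \emph{$d$-Manhattan} and \emph{$d$-Max}.

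\begin{definition}[Conflict configuration]
Two voter--alternative pairs $(v,a)$ and $(w,b)$ are in \emph{conflict} if $b\succ_v a$ and $a\succ_w b$.
\end{definition}

\begin{obs}\label{obs:conflict}
If $(v,a)$ and $(w,b)$ are in conflict, then $\act_E(v,a)\cap\act_E(w,b)=\emptyset$ for every embedding $E$.
\end{obs}
\begin{proof}
If $h\in\act_E(v,a)$, then $h(E(b)-E(v))\le\dist_E(v,b)<\dist_E(v,a)=h(E(a)-E(v))$, and so $h(E(b))<h(E(a))$. By symmetry, $h\in\act_E(w,b)$ implies the opposite inequality.
\end{proof}

\subsection{Multidimensional single-peaked profiles}

Let $\lhd_1,\dots,\lhd_d$ be linear orders on $A$, called \emph{axes}. For distinct $a,b\in A$, the \emph{direction} $\dir(a,b)\in\{-1,1\}^d$ has $k$th entry $1$ if and only if $a\lhd_k b$. An alternative $b\notin\{a,c\}$ is \emph{between} $a$ and $c$ if $\dir(a,b)=\dir(b,c)$, that is, if it lies between them on every axis. A profile is \emph{$d$-dimensional single-peaked}~\cite{BGS93,SFB13} if there are $d$ axes such that each voter prefers $b$ to $c$ whenever $b$ is between her top alternative and $c$.

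\subsection{The central problem}

\decprob{$\Pi$ Recognition}{A profile.}{Does the profile have property $\Pi$?}

This problem is in \NP{} for all our properties. For single-peakedness, guess the axes. For a polyhedral norm, guess an active functional for every pair $(v,a)$. The conditions on $E$ then form a linear program, since by scaling we may ask for slack at least $1$ in each strict inequality. Hence only hardness needs proof.

\section{Polyhedral norms}\label{sec:poly}

Fix a polyhedral norm. We choose the following rational data, which depend only on the norm.
\begin{itemize}
\item For each $h\in F$, let $\nu_h$ be a unit vector at which only $h$ is active, with $\nu_{-h}=-\nu_h$. Put $\eta=\min_{h\ne h'}(1-h(\nu_{h'}))>0$.
\item Let $\mu$ be a unit vector at which exactly two functionals $f$ and $g$ are active. Any relative interior point of a $(d-2)$-dimensional face of the unit ball has this property.
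\item Let $\nu$ be a unit vector at which only $f$ is active, such that $h(\nu)\notin\{0,-h(\mu)\}$ for all $h\in F$. It exists because the last condition is automatic for $h=\pm f$, and no other $h$ is constant on the facet of $f$.
\end{itemize}
Since $f(\mu)=g(\mu)=f(\nu)=1>g(\nu)$, the functionals $f$ and $g$ are coordinates on the plane spanned by $\mu$ and $\nu$. Let $[x,y]$ be the point of this plane with $f=x$ and $g=y$, so that $\mu=[1,1]$. For $h\in F$ write $h([x,y])=h_1x+h_2y$. As $h(\nu)\neq0$, we have $(h_1,h_2)\ne(0,0)$.

\subsection{The frame}

Our reductions first place voters and alternatives so that some distances are equal, and then prescribe how these ties are to be broken.

\begin{definition}[Sketch]
A \emph{sketch} is a profile together with a map $p\colon V\cup A\to\mathbb{Q}^d$ such that the following holds for all voters $v$ and all distinct alternatives $a,b$.
\begin{enumerate}
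\item[(S1)] $p(a)\ne p(v)$, and $h(p(a))\ne h(p(b))$ for all $h\in F$.
\item[(S2)] If $\dist_p(v,a)<\dist_p(v,b)$, then $a\succ_v b$.
\item[(S3)] If $\dist_p(v,a)=\dist_p(v,b)$, which we call a \emph{tie}, then $\act_p(v,a)\subseteq\{\pm f,\pm g\}$.
\end{enumerate}
The \emph{tie system} has an unknown $q(o)\in\R^d$ for each $o\in V\cup A$. For each tie with $a\succ_v b$ it has the inequality
\begin{equation}\label{eq:tie}
\max_{h\in\act_p(v,a)}h(q(a)-q(v))\;<\;\max_{h\in\act_p(v,b)}h(q(b)-q(v)).
\end{equation}
\end{definition}

A solution of the tie system is a direction in which $p$ can be moved to become an embedding. The next lemma makes sure that embeddings far from $p$ are of no additional help.

\begin{lemma}\label{lem:frame}
Every sketch can be extended in polynomial time, by adding $|F|$ voters and some dummy alternatives, to a profile $\mathcal P$ with the following properties.
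\begin{enumerate}
\item[(a)] A subprofile of $\mathcal P$ is embeddable if the inequalities~\eqref{eq:tie} with $v,a,b$ in this subprofile have a common solution.
\item[(b)] If $\mathcal P$ is embeddable, then the tie system is solvable.
\end{enumerate}
In particular, $\mathcal P$ is embeddable if and only if the tie system is solvable.
\end{lemma}

\begin{proof}
Scale $p$ so that all its points have norm less than $1/3$. This does not change the tie system. We extend $p$ by three kinds of dummies at rational positions.
\begin{enumerate}
\item[(D1)] For all $v\in V$, $a\in A$, and $h\in F\setminus\act_p(v,a)$, place a dummy $c(v,a,h)$ at $p(v)+\tau\nu_h$, where $\tau$ is the average of $\max\{0,h(p(a)-p(v))\}$ and the larger number $\dist_p(v,a)$. This dummy has norm less than $1$, is strictly closer to $v$ than $a$ is, and has a strictly larger $h$-value than $a$.
\item[(D2)] For each $h\in F$, place a dummy $c_h$ at $\nu_h/2$. These dummies have norm less than $1$. Among them, $h$ is maximized only at $c_h$ and minimized only at $c_{-h}$.
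\item[(D3)] Place a constant number of dummies of norm less than $4$ so that every point of norm at most $3$ is within distance $\eta/4$ of one of them.
\end{enumerate}
For each $h\in F$, add a voter $u_h$ at $-\Lambda\nu_h$, where $\Lambda=9/\eta$. If $\|\xi\|<4$, then $h(\xi+\Lambda\nu_h)>\Lambda-4$, whereas $h'(\xi+\Lambda\nu_h)<\Lambda-5$ for $h'\ne h$. Thus $\dist_p(u_h,a)=\Lambda+h(p(a))$ for every alternative $a$.

Next we remove all ties that involve a dummy, by moving the dummies one at a time in direction $\nu$. The distance from a voter to the moving dummy is a convex piecewise linear function. Its slopes are of the form $h(\nu)\ne0$, so it takes each value at most twice. Hence, with $n$ voters and $m$ alternatives in total, one of any $2nm+1$ step lengths leaves this dummy in no tie. We use step lengths below $\eta/4$ that preserve all strict inequalities stated in (D1)--(D3). Polynomially many bits suffice for this.

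In $\mathcal P$, every voter ranks all alternatives by increasing $\dist_p$. By (S1), the voters $u_h$ have no ties. The only ties left are those of the sketch, and they are broken as in the sketch.

To prove (a), take a solution $q$ and put $q=0$ wherever it is undefined. For all sufficiently small $\varepsilon>0$, the map $E=p+\varepsilon q$ satisfies
\[
\dist_E(v,a)=\dist_p(v,a)+\varepsilon\max_{h\in\act_p(v,a)}h(q(a)-q(v))
\]
for all $v$ and $a$. For small $\varepsilon$ it therefore keeps all strict comparisons and breaks the ties of the subprofile correctly.

To prove (b), let $E$ be any embedding of $\mathcal P$. We first find a bijection $\pi\colon F\to F$ such that
\begin{equation}\label{eq:pi}
\act_E(u_h,a)=\{\pi(h)\}\quad\text{for all $h\in F$ and all alternatives $a$ with $\|p(a)\|<1$.}
\end{equation}
Let $\|\xi\|\le2$. Call an alternative $a$ an \emph{$h$-corner} of $\xi$ if $\|p(a)-\xi-\nu_h\|<\eta/2$. By (D3), $\xi$ has an $h$-corner for every $h$. If $a$ is an $h$-corner and $b$ is an $h'$-corner with $h\neq h'$, then
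\[
h(p(a))-h(p(b))>1-h(\nu_{h'})-\eta\ge0 .
\]
So $u_h$ prefers $b$ to $a$, and by symmetry $u_{h'}$ prefers $a$ to $b$. That is, $(u_h,a)$ and $(u_{h'},b)$ are in conflict.

Choose one $h$-corner $a_h$ for each $h$. By Observation~\ref{obs:conflict}, the $|F|$ nonempty sets $\act_E(u_h,a_h)\subseteq F$ are pairwise disjoint. Hence they are singletons $\{\pi_\xi(h)\}$, and $\pi_\xi$ is a bijection. For any other $h$-corner $a$, the set $\act_E(u_h,a)$ avoids $\pi_\xi(h')$ for all $h'\neq h$, so it equals $\{\pi_\xi(h)\}$ as well. An $h$-corner of $\xi$ is also an $h$-corner of all points near $\xi$. Therefore $\pi_\xi$ is locally constant in $\xi$. As the ball of radius $2$ is connected, it is a single bijection $\pi$. An alternative $a$ with $\|p(a)\|<1$ is an $h$-corner of $p(a)-\nu_h$, and \eqref{eq:pi} follows.

Second, we show that $\pi(-h)=-\pi(h)$. Let $h'$ satisfy $\pi(h')=-\pi(h)$. By~\eqref{eq:pi}, the voters $u_h$ and $u_{h'}$ rank the dummies from (D2) in opposite orders. Among these dummies, $u_h$ ranks $c_{-h}$ first and $u_{h'}$ ranks $c_{h'}$ last. Thus $h'=-h$.

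Third, let $v$ and $a$ belong to the sketch and let $h\notin\act_p(v,a)$. By (D1), the pairs $(v,a)$ and $(u_h,c(v,a,h))$ are in conflict, so $\pi(h)\notin\act_E(v,a)$. Hence $\act_E(v,a)\subseteq\pi(\act_p(v,a))$, which gives
\begin{equation}\label{eq:dist}
\dist_E(v,a)=\max_{h\in\act_p(v,a)}\pi(h)\bigl(E(a)-E(v)\bigr).
\end{equation}

Now put $q(o)=[\pi(f)(E(o)),\,\pi(g)(E(o))]-p(o)$. By the second step, $h(q(o))=\pi(h)(E(o))-h(p(o))$ for all $h\in\{\pm f,\pm g\}$. By (S3) and~\eqref{eq:dist}, inequality~\eqref{eq:tie} then reads
\[
\dist_E(v,a)-\dist_p(v,a)<\dist_E(v,b)-\dist_p(v,b).
\]
This holds because $E$ is an embedding and $\dist_p(v,a)=\dist_p(v,b)$.
\end{proof}

\subsection{Standard positions}\label{sub:standard}

Our sketches use polynomially many \emph{parameters}. We set them to distinct powers $K,K^2,K^3,\dots$ and call the largest one $R$. Every quantity that we compare will be a linear form in the parameters and the constant $1$. After multiplication by a constant depending only on the norm, its coefficients are integers whose absolute values are at most some polynomial $B$ in the input size. We take $K=4B+1$. Then the difference of two such forms has the sign of its leading coefficient. In particular, \emph{two forms have the same value only if they are identical}. All numbers have polynomially many bits.

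Let $\alpha,\beta,\gamma,S,T$ be forms that do not involve $R$. We place
\begin{itemize}
\item a \emph{left alternative} of type $\alpha$ at $-(R+\alpha)\nu$,
\item a \emph{right alternative} of type $(\beta,\gamma)$ at $R\mu+[\beta,\gamma]$, and
\item a \emph{central voter} of type $(S,T)$ at $[S/2,\,T-S/2]$.
\end{itemize}
Comparing coefficients of $R$ shows that, seen from a central voter, only $-f$ is active for a left alternative, and only $f$ or $g$ can be active for a right alternative. So central voters satisfy (S3). The distance minus $R+S/2$, which we call the \emph{score}, equals
\[
\alpha\quad\text{for a left alternative,}\qquad\max\{\beta-S,\gamma-T\}\quad\text{for a right alternative.}
\]
Here $f$ is active if the first entry attains the maximum, and $g$ is active if the second does.

In the tie system we write $z=-f(q(a))$ for a left alternative $a$, and $x=f(q(b))$, $y=g(q(b))$ for a right alternative $b$. For a central voter $v$ we write $s=2f(q(v))$ and $t=f(q(v))+g(q(v))$. These are independent real variables. After subtracting $f(q(v))$ from both sides of~\eqref{eq:tie}, a left alternative contributes the term $z$. A right alternative contributes
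\[
x-s,\qquad y-t,\qquad\text{or}\qquad\max\{x-s,y-t\},
\]
according to whether its active set is $\{f\}$, $\{g\}$, or $\{f,g\}$.

\subsection{The reduction}

Opatrny~\cite{Opa79} proved that the following problem is \NP-complete.

\decprob{Betweenness}{Elements $1,\dots,r$ and a set of triples $(i,j,k)$ of distinct elements.}{Are there reals $\sigma_1,\dots,\sigma_r$ with $\min\{\sigma_i,\sigma_k\}<\sigma_j<\max\{\sigma_i,\sigma_k\}$ for every triple?}

(The usual formulation asks for a linear order. This is equivalent, as the $\sigma_i$ can be perturbed to be distinct.)

\begin{theorem}\label{thm:poly}
For every $d\ge2$ and every polyhedral norm on $\R^d$, recognizing embeddable profiles is \NP-complete. In particular, this holds for $d$-Manhattan and $d$-Max profiles.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:frame}, it suffices to construct a sketch such that a given \textsc{Betweenness} instance has a solution if and only if the tie system has one.

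A \emph{condition} $C$ consists of a triple $(i,j,k)$ and a bit $e\in\{0,1\}$. We write $\bar e=1-e$. We use a parameter $\alpha_i$ for each element, and larger parameters $\beta_C,\gamma_C$ for each condition. Element $i$ gets two left alternatives $a_i^0$ and $a_i^1$ of types $\alpha_i$ and $\alpha_i+1$. Condition $C$ gets a \emph{block} of three right alternatives $b,b',b''$ and three central voters $v,v',v''$. The following table, in which we drop the index $C$, gives their types, the resulting scores, and the active sets.
\begin{center}
\begin{tabular}{@{}llll@{}}
\toprule
& $b\colon(\beta+\bar e,\gamma+\bar e)$ & $b'\colon(\beta+e,-\gamma)$ & $b''\colon(-\beta,\gamma+e)$\\
\midrule
$v\colon(\beta-\alpha_j,\gamma-\alpha_j)$ & $\alpha_j+\bar e$,\ \ $\{f,g\}$ & $\alpha_j+e$,\ \ $\{f\}$ & $\alpha_j+e$,\ \ $\{g\}$\\
$v'\colon(\beta-\alpha_i,\gamma)$ & $\alpha_i+\bar e$,\ \ $\{f\}$ & $\alpha_i+e$,\ \ $\{f\}$ & $e$,\ \ $\{g\}$\\
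$v''\colon(\beta,\gamma-\alpha_k)$ & $\alpha_k+\bar e$,\ \ $\{g\}$ & $e$,\ \ $\{f\}$ & $\alpha_k+e$,\ \ $\{g\}$\\
\bottomrule
\end{tabular}
\end{center}
For a voter of $C$, the scores of another block $C'$ are three distinct forms. Each involves $\beta_{C'}$ or $\gamma_{C'}$, and these parameters occur in no score outside that block. So all ties can be read off the table. We let the voters rank by score and break the ties as follows:
\begin{align*}
\text{voter }v&\colon\ \ b'\succ b''\succ a_j^e\ \text{ and }\ a_j^{\bar e}\succ b,\\
\text{voter }v'&\colon\ \ a_i^e\succ b'\ \text{ and }\ b\succ a_i^{\bar e},\\
\text{voter }v''&\colon\ \ a_k^e\succ b''\ \text{ and }\ b\succ a_k^{\bar e}.
\end{align*}

Only (S1) needs to be checked. No alternative shares its position with a voter. Let $h\in F$. Since $h(\nu)\ne0$, the $h$-values of the left alternatives are distinct, and each involves some $\alpha_i$. The $h$-value of an alternative in block $C$ involves $\beta_C$ or $\gamma_C$, and no further parameter except possibly $R$. Within a block, the three differences of $h$-values are
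\[
h_1(\bar e-e)+h_2(2\gamma+\bar e),\qquad h_1(2\beta+\bar e)+h_2(\bar e-e),\qquad h_1(2\beta+e)-h_2(2\gamma+e).
\]
None of these forms vanishes, as $(h_1,h_2)\ne(0,0)$. So we have built a sketch, in polynomial time.

Let $z_i^0,z_i^1$ be the variables of $a_i^0,a_i^1$. With primes matching those of the voters and alternatives, the inequalities of condition $C$ are
\begin{equation}\label{eq:gadget}
\begin{aligned}
&x'-s<y''-t<z_j^e, &\qquad& z_j^{\bar e}<\max\{x-s,y-t\},\\
&z_i^e<x'-s', && x-s'<z_i^{\bar e},\\
&z_k^e<y''-t'', && y-t''<z_k^{\bar e}.
\end{aligned}
\end{equation}
Only the $z$-variables are shared between conditions. Put $D_l=z_l^{\bar e}-z_l^e$. We claim that given values of the $z$-variables extend to a solution of~\eqref{eq:gadget} exactly when
\begin{equation}\label{eq:D}
D_j<\max\{D_i,D_k\}.
\end{equation}
The first line of~\eqref{eq:gadget} gives $D_j<\max\{x-x',y-y''\}$. The other two give $x-x'<D_i$ and $y-y''<D_k$. So \eqref{eq:D} is necessary. Conversely, choose $\varepsilon>0$ with $D_j+4\varepsilon<\max\{D_i,D_k\}$. Then \eqref{eq:gadget} is solved by $s=t=0$ and
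\begin{align*}
x'&=z_j^e-2\varepsilon, & x&=x'+D_i-2\varepsilon, & s'&=x'-z_i^e-\varepsilon,\\
y''&=z_j^e-\varepsilon, & y&=y''+D_k-2\varepsilon, & t''&=y''-z_k^e-\varepsilon.
\end{align*}

Finally, put $\sigma_l=z_l^1-z_l^0$. For $e=0$, inequality~\eqref{eq:D} says that $\sigma_j<\max\{\sigma_i,\sigma_k\}$. For $e=1$, it says that $\sigma_j>\min\{\sigma_i,\sigma_k\}$. This proves the required equivalence.
\end{proof}

As an illustration, take the triple $(1,2,3)$ and $e=0$. Its voters form the configuration
\begin{align*}
\text{voter }v&\colon\ \ b'\succ b''\succ a_2^0\succ a_2^1\succ b,\\
\text{voter }v'&\colon\ \ a_1^0\succ b'\succ b\succ a_1^1,\\
\text{voter }v''&\colon\ \ a_3^0\succ b''\succ b\succ a_3^1.
\end{align*}
The gap between $a_2^0$ and $a_2^1$ must fit into the $f$-gap between $b'$ and $b$ or into the $g$-gap between $b''$ and $b$. These in turn fit into the gaps of elements $1$ and $3$. So the configuration is forbidden when element $2$ has a largest gap of the three, and no ranking reveals which of the two options is used.

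\section{Few voters and forbidden subprofiles}\label{sec:few}

We now let four voters do the work for all conditions at once. Call a polyhedral norm \emph{free} if $\mu$ can be chosen with $h(\mu)\ne0$ for all $h\in F$. The maximum norm is free, by $\mu=(1,1,\frac12,\dots,\frac12)$. So is the Manhattan norm, by the unit vector proportional to $(0,1,2,4,\dots,2^{d-2})$.

\begin{theorem}\label{thm:few}
For every free polyhedral norm, recognizing embeddable profiles is \NP-complete even for $|F|+4$ voters. Thus $2^d+4$ voters suffice for $d$-Manhattan profiles, and $2d+4$ voters for $d$-Max profiles.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:frame}, it suffices to construct a sketch with four voters such that a given \textsc{Betweenness} instance has a solution if and only if the tie system has one.

\emph{Preprocessing.} Replace each triple $(i,j,k)$ by $(i,l,j)$, $(i,l,k)$, $(j,l',k)$, and $(i,l',k)$, where $l$ and $l'$ are new elements. The new triples say that $l$ separates $i$ from $j,k$ and that $l'$ separates $k$ from $i,j$. This can be arranged exactly when $j$ lies strictly between $i$ and $k$. Call the new elements \emph{inner} and the old ones \emph{outer}. Every triple now has an inner element in the middle and outer elements at its ends.

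The \emph{literals} are $\pm1,\dots,\pm r$, where $r$ is the new number of elements. The literal $-i$ is inner or outer as $i$ is. Each triple $(i,j,k)$ yields two \emph{conditions}, $(i,j,k)$ and $(-i,-j,-k)$. We number the conditions $1,\dots,N$.

\emph{Nets.} Let $e_1,e_2,e_3$ be the standard basis of $\mathbb Z^3$, and let $\kappa=-2r-2$. Every literal $\lambda$ gets a \emph{net} $W_\lambda\subseteq\mathbb Z^3$. It contains the \emph{trunk} $\{(2\lambda,0,l)\mid0\le l\le6N+2\}$, which starts at the \emph{root} $\rho_\lambda=(2\lambda,0,0)$. Define
\[
\mathrm{branch}(\lambda,l)=\{(2\lambda,1,l)\}\cup\{(l',2,l)\mid\kappa<l'\le2\lambda\}.
\]
For the $\tau$th condition $(i,j,k)$, call $o=(\kappa,2,6\tau)$ its \emph{gate}, and add
\begin{itemize}
\item $\mathrm{branch}(i,6\tau)$, which ends at $o+e_1$, to $W_i$;
\item $\mathrm{branch}(j,6\tau-2)$ and the points $o-2e_3$, $o-e_3$, $o$ to $W_j$;
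\item $\mathrm{branch}(k,6\tau+2)$ and the points $o+2e_3$, $o+e_3$ to $W_k$.
\end{itemize}
Let $W$ be the union of the nets. Trunks have distinct even first coordinates, branches have distinct even third coordinates, and all other points lie on the line $(\kappa,2,\cdot)$. This gives the following properties.
\begin{enumerate}
\item[(W1)] The nets are disjoint, and each is connected in the grid graph.
\item[(W2)] If two points of different nets differ by $e_1$, $e_2$, $e_3$, or $e_3-e_2$, then they form a pair $\{o,o+e_1\}$ or $\{o,o+e_3\}$ for a gate $o$. For a gate $o$, neither $o+e_2$ nor $o+e_3-e_2$ lies in $W$.
\item[(W3)] We have $0\notin W$, and $w,-w\in W$ only if $w$ is a root.
\end{enumerate}

\emph{Positions.} We use parameters $\theta_1<\theta_2<\theta_3<\theta_4<\omega<\omega'<R$, and put $\ell(w)=w_1\theta_1+w_2\theta_2+w_3\theta_3$. Each $w\in W$ gets a left alternative $Z_w$ of type $\ell(w)$. If $w$ is a gate, it also gets a right alternative $M_w$ of type $(\ell(w),\ell(w))$. Otherwise it gets two right alternatives: $X_w$ of type $(\ell(w),\ell(w)-\omega)$ and $Y_w$ of type $(\ell(w)-\omega',\ell(w))$. There are three central voters, with the following types, scores, and active sets.
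\begin{center}
\begin{tabular}{@{}lllll@{}}
\toprule
& $Z_w$ & $X_w$ & $Y_w$ & $M_w$\\
\midrule
$v_0\colon(0,0)$ & $\ell(w)$ & $\ell(w)$,\ $\{f\}$ & $\ell(w)$,\ $\{g\}$ & $\ell(w)$,\ $\{f,g\}$\\
$v_1\colon(-\theta_1,\theta_4)$ & $\ell(w)$ & $\ell(w+e_1)$,\ $\{f\}$ & $\ell(w)-\theta_4$,\ $\{g\}$ & $\ell(w+e_1)$,\ $\{f\}$\\
$v_2\colon(-\theta_2,-\theta_3)$ & $\ell(w)$ & $\ell(w+e_2)$,\ $\{f\}$ & $\ell(w+e_3)$,\ $\{g\}$ & $\ell(w+e_3)$,\ $\{g\}$\\
\bottomrule
\end{tabular}
\end{center}
The fourth voter $v_3$ is placed at $-R\nu$. Her distance to $Z_w$ is $|\ell(w)|\neq0$, with active set $\{-f\}$ if $\ell(w)>0$ and $\{f\}$ otherwise. Only $f$ is active at $\mu+\nu$, so her distance to a right alternative of type $(\beta,\gamma)$ is $2R+\beta$. By (W3), her only ties are between $Z_{\rho_i}$ and $Z_{\rho_{-i}}$. Thus (S3) holds.

For (S1), let $h\in F$. The $h$-value of $Z_w$ is $-(R+\ell(w))h(\nu)$. The $h$-values of $M_w$, $X_w$, $Y_w$ are $(R+\ell(w))h(\mu)$ minus $0$, $h_2\omega$, $h_1\omega'$, respectively. These forms are pairwise distinct, because $h(\mu)$, $h(\nu)$, $h(\mu)+h(\nu)$, and $(h_1,h_2)$ are nonzero, and $M_w$ exists only if $X_w$ and $Y_w$ do not.

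\emph{Breaking the ties.} Each $w\in W$ has three variables that matter in the tie system: the variable $z_w$ of $Z_w$, the variable $x_w$ of $X_w$ or $M_w$, and the variable $y_w$ of $Y_w$ or $M_w$. We assign them to the net of $w$, with one exception. For a gate $o$, we assign $x_o$ to the net of $o+e_1$ and $y_o$ to the net of $o+e_3$.

The tie of $v_0$ between $Z_o$ and $M_o$ is a \emph{gate tie}. Every other tie of a central voter compares just two of these variables, and we call them \emph{linked}. By the table, two linked variables lie in one of the sets
\[
\{z_w,x_w,y_w\}\ \ (w\text{ not a gate}),\qquad\{z_w,x_{w-e_1}\},\qquad\{z_w,x_{w-e_2},y_{w-e_3}\},
\]
where $x_{w-e_2}$ is omitted if $w-e_2$ is a gate. By (W2), linked variables belong to the same net.

Moreover, the links connect all variables of a net. Indeed, if $\{w,w+e_l\}$ is a grid edge inside a net, then $w$ is not a gate, and $z_w$ and $z_{w+e_l}$ are both linked to $x_w$ or both linked to $y_w$. By (W1), this connects the $z$-variables. Every other variable is linked to a $z$-variable; in particular, $x_o$ is linked to $z_{o+e_1}$ and $y_o$ to $z_{o+e_3}$.

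We can therefore number the variables of net $W_\lambda$ by $1,2,\dots$, starting with $z_{\rho_\lambda}$, so that each later variable is linked to an earlier one. The voters rank by distance and break ties as follows.
\begin{itemize}
\item A tie that links two variables is broken in favor of the smaller number if $\lambda$ is inner, and in favor of the larger number if $\lambda$ is outer.
\item In a gate tie, $Z_o\succ M_o$.
\item For $i>0$, voter $v_3$ has $Z_{\rho_i}\succ Z_{\rho_{-i}}$ if $i$ is outer, and the opposite if $i$ is inner.
\end{itemize}
The sketch can be built in polynomial time. With $\zeta=-f(q(v_3))$, the inequalities of $v_3$ are
\begin{equation}\label{eq:neg}
z_{\rho_i}+z_{\rho_{-i}}<2\zeta\ \ \text{ for outer $i$},\qquad z_{\rho_i}+z_{\rho_{-i}}>2\zeta\ \ \text{ for inner $i$}.
\end{equation}

\emph{The ``only if'' direction.} Let $\sigma$ solve the instance, and put $\sigma_{-i}=-\sigma_i$. Set all voter variables to $0$. Give the $l$th variable of $W_\lambda$ the value $\sigma_\lambda+l\varepsilon$ if $\lambda$ is inner, and $\sigma_\lambda-l\varepsilon$ if $\lambda$ is outer. For every $\varepsilon>0$, this satisfies~\eqref{eq:neg} and the inequalities of all links. Every condition $(i,j,k)$ has $\sigma_j<\max\{\sigma_i,\sigma_k\}$. So its gate inequality $z_o<\max\{x_o,y_o\}$ holds once $\varepsilon$ is small.

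\emph{The ``if'' direction.} Take a solution of the tie system, and let $s_l,t_l$ be the variables of the central voter $v_l$. Define
\[
\varphi(w)=\zeta+w_1(s_0-s_1)+w_2(s_0-s_2)+w_3(t_0-t_2).
\]
Decrease $z_w$, $x_w$, $y_w$ by $\varphi(w)$, $\varphi(w)+s_0$, $\varphi(w)+t_0$, respectively, and set all voter variables to $0$. By the table, both terms of a tie with score $\ell(w)$ decrease by $\varphi(w)$. Both sides of~\eqref{eq:neg} decrease by $2\zeta$. So we obtain a solution in which all voter variables are $0$.

In this solution let $\sigma_\lambda=z_{\rho_\lambda}$. By induction along the numbering, all variables of an inner net $W_\lambda$ are at least $\sigma_\lambda$, and all variables of an outer net $W_\lambda$ are at most $\sigma_\lambda$. Hence the gate of a condition $(i,j,k)$ gives
\[
\sigma_j\le z_o<\max\{x_o,y_o\}\le\max\{\sigma_i,\sigma_k\}.
\]
For a triple $(i,j,k)$, this is the required upper bound on $\sigma_j$. Its second condition and~\eqref{eq:neg} give the lower bound
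\[
\sigma_j>-\sigma_{-j}>\min\{-\sigma_{-i},-\sigma_{-k}\}>\min\{\sigma_i,\sigma_k\}.\qedhere
\]
\end{proof}

The two reductions also produce arbitrarily large minimal obstructions.

\begin{corollary}\label{cor:forbidden}
For no polyhedral norm in dimension $d\ge2$ are the embeddable profiles characterized by finitely many forbidden subprofiles. For free norms, this remains true among profiles with at most $|F|+4$ voters.
\end{corollary}

\begin{proof}
For each $k\ge1$ we exhibit a non-embeddable profile whose subprofiles with at most $k$ alternatives are all embeddable. Take $r=k+2$ elements on a cycle, with all triples $(i-1,i,i+1)$ modulo $r$. There is no solution, because an element of largest value is the middle of a triple. Any $k$ of the triples do have a solution. If the triples with middle elements $i$ and $j$ are missing, let $\sigma$ increase strictly along both paths from $i$ to $j$.

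The profile that Theorem~\ref{thm:poly} builds from this instance is not embeddable. Each tie involves an alternative from the block of its condition. So the ties within a subprofile with at most $k$ alternatives stem from at most $k$ triples. Their inequalities have a common solution, and the subprofile is embeddable by Lemma~\ref{lem:frame}(a).

For a free norm, use the profile from Theorem~\ref{thm:few}. A subprofile with at most $k$ alternatives contains at most $k$ gate ties, which stem from at most $k$ original triples. Take a solution for these triples, extend it to their inner elements, and give the other inner elements arbitrary values. The assignment from the ``only if'' direction then satisfies these gate inequalities and all inequalities of other kinds. Lemma~\ref{lem:frame}(a) applies again.
\end{proof}

\section{Multidimensional single-peakedness}\label{sec:sp}

Here the $Q=2^d$ sign vectors $s_1,\dots,s_Q\in\{-1,1\}^d$ take over the role of the facets. For points $a,b\in\R^d$ that differ in every coordinate, let $\sgn(a,b)$ be the sign vector of $b-a$. Note that $\sgn$ refers to positions that we choose, whereas $\dir$ refers to the unknown axes.

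Let $L=2^Q+1$. A \emph{cluster} is a translate of the set
\[
G=\Bigl\{\sum_{j=1}^{Q}k_j(2L)^{-j}s_j\ \Bigm|\ k_1,\dots,k_Q\in\{0,\dots,L-1\}\Bigr\},
\]
whose size depends only on $d$. We call $k_1,\dots,k_Q$ the \emph{digits} of a point. The bound $(L-1)\sum_{i\ge1}(2L)^{-i}<\frac12$ has two consequences. First, $G\subseteq(-\frac12,\frac12)^d$. Second, if the digits of $a$ and $b$ first differ at index $j$, and $b$ has the larger digit there, then $\sgn(a,b)=s_j$.

\begin{lemma}\label{lem:good}
Let the points of a cluster be ordered by $d$ arbitrary axes. Then the cluster contains a point $b$, called \emph{good}, with the following property. For every sign vector $s$, there are points $a,c$ in the cluster with $\sgn(a,b)=\sgn(b,c)=s$ and $\dir(a,b)=\dir(b,c)$.
\end{lemma}

\begin{proof}
Suppose not, and label every point with a sign vector for which it fails. Take the largest $j\le Q+1$ for which there are digits $k_1,\dots,k_{j-1}$ such that no point starting with these digits has a label in $\{s_1,\dots,s_{j-1}\}$. Since every point has a label, $j\le Q$. By maximality, each of the $L$ values of the next digit $k_j$ leads to a point labeled $s_j$. List these $L$ points by increasing $k_j$. Then $\sgn(a,b)=s_j$ whenever $a$ precedes $b$.

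By the Erd\H{o}s--Szekeres theorem~\cite{ES35}, every sequence of $l^2+1$ distinct numbers has a monotone subsequence of length $l+1$. We have $L=2^{2^d}+1$, so applying the theorem once per axis leaves three points $a,b,c$ of the list that are monotone on every axis. This contradicts the label of $b$.
\end{proof}

We reduce from the following problem, which Bokal et al.~\cite{BFJKM04} proved \NP-complete.

\decprob{Acyclic Bipartition}{A loopless directed graph with vertices $1,\dots,r$.}{Can the vertices be split into two sets, neither of which contains a directed cycle?}

\begin{theorem}\label{thm:sp}
For every $d\ge2$, recognizing $d$-dimensional single-peaked profiles is \NP-complete.
\end{theorem}

\begin{proof}
The alternatives are points of $\R^d$. The \emph{core alternatives} are $a_i=(0,i,\dots,i)$ for $1\le i\le3r$. The \emph{dummies} are the points of the \emph{central cluster} $G-(1,\dots,1)$ and, for $1\le j\le Q$, of the \emph{$s_j$-cluster} $G+(3r+j)s_j$. A dummy differs from every other alternative in every coordinate. If $a$ lies in the core or the central cluster and $o$ lies in the $s$-cluster, then $\sgn(a,o)=s$.

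Let $\bbox(t,c)$ be the set of alternatives in the smallest closed axis-parallel box containing $t$ and $c$. For each ordered pair $(t,c)$ of distinct alternatives we create a \emph{box voter}. She ranks $\bbox(t,c)$ above all other alternatives, and orders both parts by increasing Manhattan distance from $t$, breaking ties arbitrarily. Her top alternative is $t$, and
\begin{equation}\label{eq:box}
b'\in\bbox(t,c')\setminus\{c'\}\quad\text{implies}\quad b'\succ c'.
\end{equation}
Indeed, $b'$ is strictly closer to $t$ than $c'$ is, and if $c'$ lies in $\bbox(t,c)$, then so does $b'$.

Vertex $j$ is represented by $a_{3j-1}$, and we call $a_{3j-2}$ and $a_{3j}$ its \emph{companions}. The \emph{forbidden triples} of vertex $j$ are
\begin{itemize}
\item $(a_{3j-2},a_{3j-1},a_{3j})$,
\item $(a_{3i-1},a_{3j-1},a_{3j})$ for each arc $(j,i)$ with $i<j$, and
\item $(a_{3i-1},a_{3j-1},a_{3j-2})$ for each arc $(j,i)$ with $i>j$.
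\end{itemize}
In a forbidden triple $(t,b,c)$ the indices are monotone, those of $b$ and $c$ are consecutive, and $\bbox(t,c)$ contains no dummy. So the box voter of $(t,c)$ ranks $b$ directly above $c$. For each forbidden triple we add a copy of this voter with $b$ and $c$ swapped. The copy satisfies~\eqref{eq:box} except for $(b',c')=(b,c)$.

The profile can be built in polynomial time. We show that the graph has an acyclic bipartition if and only if the profile is $d$-dimensional single-peaked.

\emph{The ``only if'' direction.} Let $U^+,U^-$ be an acyclic bipartition. List the representatives of $U^+$ so that the arcs within $U^+$ point forward. Then list those of $U^-$ so that the arcs within $U^-$ point backward. Insert the companions of $j$ directly after its representative if $j\in U^+$, and directly before it otherwise. For each forbidden triple $(t,b,c)$, the alternatives $t$ and $c$ are now on the same side of $b$.

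Let axis $k$ order the alternatives by their $k$th coordinate. The only equal coordinates are those of the core on axis $1$, and there we use our list. If $b'$ is between $t$ and $c'$, then $b'\in\bbox(t,c')$ and $(t,b',c')$ is not forbidden. By~\eqref{eq:box}, the profile is single-peaked on these axes.

\emph{The ``if'' direction.} Fix axes on which the profile is single-peaked. We have
\begin{equation}\label{eq:out}
b\notin\bbox(a,c)\quad\text{implies}\quad\dir(a,b)\ne\dir(b,c).
\end{equation}
For $a\neq c$ this holds because the box voter of $(a,c)$ prefers $c$ to $b$, and for $a=c$ it is trivial.

Let $b$ be a good point of any cluster. For each sign vector $s$, take points $a^s,c^s$ as in Lemma~\ref{lem:good}, and put $\pi_b(s)=\dir(a^s,b)=\dir(b,c^s)$. If an alternative $c\neq b$ has $\sgn(b,c)\ne s$, then $b\notin\bbox(a^s,c)$, so $\dir(b,c)\ne\pi_b(s)$ by~\eqref{eq:out}. Taking $c=c^{s'}$ for $s'\neq s$ shows that $\pi_b$ is a bijection on the sign vectors. For any $c\neq b$, all values of $\dir(b,c)$ but one are therefore excluded, and
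\begin{equation}\label{eq:good}
\dir(b,c)=\pi_b(\sgn(b,c)).
\end{equation}

Choose a good point $o$ in the central cluster and a good point $o_s$ in each $s$-cluster. For every core alternative $a_j$ we have $\sgn(o_s,a_j)=\sgn(o_s,o)$. Applying~\eqref{eq:good} first to $o_s$ and then to $o$ yields
\[
\dir(a_j,o_s)=\dir(o,o_s)=\pi_o(s).
\]
Let $i<j$, and let $s$ have an entry $-1$ in a position other than the first. Then $a_j\notin\bbox(a_i,o_s)$, so $\dir(a_i,a_j)\ne\pi_o(s)$ by~\eqref{eq:out}. This excludes $2^d-2$ directions. Hence there are two distinct sign vectors $\delta,\delta'$ such that $\dir(a_i,a_j)\in\{\delta,\delta'\}$ for all $i<j$. Fix an axis $k$ on which $\delta$ and $\delta'$ differ.

Consider a forbidden triple $(t,b,c)$. Its indices are monotone, so $\dir(t,b)$ and $\dir(b,c)$ both lie in $\{\delta,\delta'\}$ or both lie in $\{-\delta,-\delta'\}$. They are different, because some voter with top $t$ prefers $c$ to $b$. Thus they differ on axis $k$, which means that $t$ and $c$ lie on the same side of $b$ on this axis.

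It follows that, on axis $k$, the companions of a vertex $j$ and the representatives of all its out-neighbors lie on one side of $a_{3j-1}$. Put $j$ into $U^+$ if this is the right side, and into $U^-$ otherwise. All arcs within $U^+$ point to the right and all arcs within $U^-$ point to the left. So neither set contains a directed cycle.
\end{proof}

For example, the graph with arcs $(1,2)$ and $(2,1)$ has the forbidden triples $(a_1,a_2,a_3)$, $(a_5,a_2,a_1)$, $(a_4,a_5,a_6)$, and $(a_2,a_5,a_6)$. The bipartition $U^+=\{1\}$, $U^-=\{2\}$ gives the order $a_2,a_1,a_3,a_4,a_6,a_5$ of the core on the first axis.

\section{Conclusion}\label{sec:concl}

For polyhedral norms and for single-peakedness, recognition is polynomial-time solvable in dimension one and \NP-complete in every higher dimension. Consequently, the voter and alternative deletion problems of Bredereck et al.~\cite{BCW16} are \NP-hard for these domains even when nothing may be deleted. The corresponding distances thus admit no polynomial-time multiplicative approximation unless $\textsf{P}=\NP$.

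One open question is the exact number of voters at which hardness begins. In the Manhattan plane, two voters are trivial and eight are hard. We do not know whether $O(d)$ voters suffice for $d$-Manhattan profiles. Theorem~\ref{thm:few} also leaves out norms that are not free, such as the hexagonal norm $\max\{|x|,|y|,|x-y|\}$.

A second question concerns single-peakedness. Our reduction uses many voters, and it relies on the special role of the top alternative. It settles neither the case of constantly many voters nor the hereditary variant (see~\cite{ELP25}), in which no voter may rank an alternative below two others that it lies between.

\end{document}
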